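# The sharp smoothness threshold in Lusin's theorem on prescribed derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajłasz and Mirra proved that every measurable field of symmetric $m$-tensors is almost everywhere the $m$-th derivative of a function $g\in C^{m-1}$, where $D^{m-1}g$ has any prescribed modulus of continuity weaker than Lipschitz. We show that one can require in addition that the second differences of $D^{m-1}g$ be bounded by $\omega(|h|)$ if and only if $\int_0^1\omega(t)^2t^{-3}\,dt=\infty$. In particular, $D^{m-1}g$ can be taken in the little Zygmund class. The construction works for every Radon measure, and for integrable data it also gives $D^{m-1}g$ bounded variation, with an optimal constant. We find the corresponding threshold in every $L^p$, $1\le p\le\infty$, give an exact local criterion, and determine the Besov and Triebel–Lizorkin spaces with $p,q\ge1$ in which Lusin's theorem holds.

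## 1. Introduction

### Notation

Fix $m,n\ge1$. Let $\mathbb S$ be the space of symmetric $m$-tensors on $\mathbb R^n$, and let $D^kg$ be the tensor of all $k$-th order partial derivatives of $g$. Tensors carry the Euclidean norm $|\cdot|$. The norms $\|\cdot\|_p$ and the unqualified phrase "a.e." refer to Lebesgue measure. We put
$$\|g\|_{C^k}=\max_{i\le k}\|D^ig\|_\infty,\qquad \Delta_h^2G(x)=G(x+h)-2G(x)+G(x-h).$$
For $g\in C^{m-1}$, the equation $D^mg(x)=f(x)$ means that $D^{m-1}g$ is differentiable at $x$ in the classical sense, with derivative $f(x)$. Data are extended by zero outside their domain. Constants $C$ depend only on $m,n$ unless indicated otherwise.

The tensors $\xi^{\otimes m}$, $|\xi|=1$, span $\mathbb S$. Hence
$$|A|_*=\min\Big\{\sum_s|a_s| : A=\sum_s a_s\xi_s^{\otimes m},\ |\xi_s|=1\Big\}$$
is a norm, with $|A|\le|A|_*\le C|A|$. It is the Euclidean norm when $m=1$. By Carathéodory's theorem the minimum is attained with at most $1+\dim\mathbb S$ terms. We write $\|f\|_*=\int|f|_*\,dx$.

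### Known results

Let $\Omega\subset\mathbb R^n$ be open and $f:\Omega\to\mathbb S$ measurable. There is $g\in C^{m-1}$ with $D^mg=f$ a.e. This is due to Lusin [Lu] for $m=n=1$, to Moonens and Pfeffer [MP] for $m=1$, and to Francos [Fr] in general. The last two results build on Alberti's theorem [A1], which gives a $C^1$ solution outside a set of small measure.

Throughout the paper, $\sigma>0$, and $\mu:[0,\infty)\to[0,\infty)$ is continuous with $\mu(0)=0$ and $\mu(t)=O(t)$ as $t\to\infty$. Hajłasz and Mirra [HM] proved that $g$ can be chosen with
$$\|g\|_{C^{m-1}}<\sigma,\qquad |D^{m-1}g(x)-D^{m-1}g(y)|\le\frac{|x-y|}{\mu(|x-y|)}\quad(x\ne y). \tag{1}$$
To my knowledge, (1) is the best regularity known for a.e. solutions with general data.

Other work goes in different directions. Alberti-type theorems are known for general measures [A2, MS, DM], metric spaces [Da], nonlocal gradients [Dö] and cone constraints [Ol], and for Lipschitz data on Cantor sets of fractional regularity [AMM]. For integrable $f$ there are solutions with $D^{m-1}g\in SBV$ when $m=1$ [A1] and $m=2$ [FLP]; see also [AR]. There $D^{m-1}g$ is allowed to jump.

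A Lipschitz bound in (1) is impossible, so (1) is sharp among first-order moduli. For second differences, however, it gives only the bound $2|h|/\mu(|h|)$, which is never $O(|h|)$. Thus it does not reach the Zygmund class.

In one variable, a square Dini condition on second differences governs differentiability [SZ] and the existence of smooth singular monotone functions [Pi, Sh, Ka]. It also governs simultaneous approximation in weighted Bloch spaces on the disc [Li]. We show that it is the exact threshold for Lusin's theorem in all dimensions and orders.

### New results

A *second-order modulus* is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(t)/t^2$ is nonincreasing. For $1\le p\le\infty$ put $\bar p=\min(p,2)$, and consider the condition
$$\int_0^1\Big(\frac{\omega(t)}t\Big)^{\bar p}\,\frac{dt}t=\infty. \tag{2}$$

**Theorem 1.** Let $1\le p\le\infty$, let $\omega$ be a second-order modulus, and let $\Omega\subset\mathbb R^n$ be open and nonempty.

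**(A)** Assume (2). For every Radon measure $\nu$ on $\Omega$ and every Borel $f:\Omega\to\mathbb S$ there is $g\in C^{m-1}(\mathbb R^n)$, vanishing outside $\Omega$, such that:

- (i) $D^mg=f$ $\nu$-a.e. in $\Omega$;
- (ii) $g$ satisfies (1);
- (iii) $\|\Delta_h^2D^{m-1}g\|_p\le\omega(|h|)$ for all $h\neq0$;
- (iv) if $f$ is Lebesgue integrable, the distributional $m$-th derivative of $g$ is $f\,dx+\vartheta$, where $\vartheta$ is a measure whose total variation with respect to $|\cdot|_*$ is at most $\|f\|_*+\sigma$.

**(B)** If (2) fails and $\nu$ is Lebesgue measure, there is an $f$ for which no $g\in C^{m-1}(\mathbb R^n)$ satisfies (i) and (iii). If $n\ge2$, this $f$ can be linear.

The theorem of [HM] is (i) and (ii) for Lebesgue measure. Taking $p=\infty$, we can add to it the bound
$$|\Delta_h^2D^{m-1}g(x)|\le\frac{|h|}{(\log(e+1/|h|))^{1/2}},$$
and the exponent $1/2$ cannot be increased. The new part is (A); part (B) follows from classical embeddings.

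The coefficient $1$ of $\|f\|_*$ in (iv) is optimal. Indeed, if $\Omega$ is bounded and $f=\xi^{\otimes m}$, then $\vartheta(\mathbb R^n)=-|\Omega|\xi^{\otimes m}$.

The next theorem lets the permitted oscillation depend arbitrarily on position and scale. Let $\mathcal D_j$ be the family of half-open dyadic cubes $Q$ of side $\ell(Q)=2^{-j}$, and let $\mathcal D=\bigcup_{j\ge0}\mathcal D_j$. A *budget* is any family $\lambda=(\lambda_Q)_{Q\in\mathcal D}$ of nonnegative real numbers. Put
$$E_\lambda=\Big\{x:\sum_{Q\ni x}\lambda_Q^2=\infty\Big\}.$$
Fix $\kappa\ge1$. Call $g$ *subordinate to $\lambda$* if $g=\sum_j\sum_{Q\in\mathcal D_j}g_Q$ pointwise, where $g_Q\in C^{m+1}(\mathbb R^n)$ is supported in the closed concentric dilate $\kappa Q$ and
$$\|D^kg_Q\|_\infty\le\lambda_Q\,\ell(Q)^{m-k},\qquad 0\le k\le m+1. \tag{3}$$

**Theorem 2.** For a budget $\lambda$ and a Borel set $\Gamma\subset\mathbb R^n$, the following are equivalent.

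- (a) $|\Gamma\setminus E_\lambda|=0$.
- (b) For every Borel $f:\Gamma\to\mathbb S$ there is $g\in C^{m-1}(\mathbb R^n)$, subordinate to $\lambda$, with $D^mg=f$ a.e. on $\Gamma$.

Say that a space $X$ of functions on $\mathbb R^n$ has the *Lusin property* if every Borel $f:\mathbb R^n\to\mathbb S$ equals $D^mg$ a.e. for some $g\in X\cap C^{m-1}$.

**Theorem 3.** Let $s>0$ and $1\le p,q\le\infty$.

- $B^s_{p,q}$ has the Lusin property if and only if $s<m$, or $s=m$ and $q>\min(p,2)$.
- For $p<\infty$, $F^s_{p,q}$ has the Lusin property if and only if $s<m$, or $s=m$ and $q>2$.

We also sharpen the Alberti-type statement.

**Theorem 4.** Assume (2). Let $0<|\Omega|<\infty$, let $0<\varepsilon<1$, and let $f:\Omega\to\mathbb S$ be Borel. There are $g\in C_c^m(\Omega)$ satisfying (ii) and (iii), and a compact $K\subset\Omega$ with $|\Omega\setminus K|\le\varepsilon|\Omega|$, such that $D^mg=f$ on $K$ and
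$$\|D^mg\|_r\le C\varepsilon^{\frac1r-1}\|f\|_r\qquad\text{for all }1\le r\le\infty.$$
The power of $\varepsilon$ is optimal.

The estimate in [Fr, HM] has $\varepsilon^{1/r-m}$ in place of $\varepsilon^{1/r-1}$.

In the first Heisenberg group, the tangent plane to the graph of $u(x,y)$ is horizontal exactly when $\nabla u=(2y,-2x)$. We obtain the following refinement of the application in [HM].

**Corollary 5.** Let $\omega$ be a second-order modulus. There is a continuous $u:\mathbb R^2\to\mathbb R$ with $|\Delta_h^2u|\le\omega(|h|)$, whose graph has a horizontal tangent plane over a.e. point, if and only if $\int_0^1\omega(t)^2t^{-3}dt=\infty$.

### Method

The constructions in [A1, Fr, HM] cut off a polynomial across a thin layer. We replace this step by a stopped sum of small wave packets at many scales. The $m$-th derivative of the sum behaves like a martingale confined to a thin tube around a line in $\mathbb S$.

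The stopping idea is in the spirit of [Ka] and of Gundy's work on martingale representations [Gu]. Oscillation in a single direction is standard in convex integration. Increments with controlled gradient direction appear in the Zygmund class in [DLN]. The iteration in Section 4 adapts those of [A1, MP, HM].

## 2. Wave packets

We use two elementary inequalities. By Plancherel's theorem and Cauchy–Schwarz, for integers $0\le s\le k$,
$$|\langle D^kG,D^kH\rangle_{L^2}|\le\|D^{k+s}G\|_2\,\|D^{k-s}H\|_2. \tag{4}$$
For $0<\rho<1$ and $\gamma_j\ge0$,
$$\sum_{i<j}\rho^{j-i}\gamma_i\gamma_j\le\frac{\rho}{1-\rho}\sum_j\gamma_j^2. \tag{5}$$

Fix a unit vector $\xi$. Let $\Pi$ be the orthogonal projection of $\mathbb S$ onto the orthogonal complement of $\xi^{\otimes m}$. For $Q=z_Q+\ell[0,1)^n$ and a function $\psi$, put $\psi_Q(x)=\ell^m\psi((x-z_Q)/\ell)$.

**Lemma 6.** For every $\theta>0$ there is $\psi\in C_c^\infty((0,1)^n)$ such that every finite sum $u=\sum_{Q\in\mathcal D}c_Q\psi_Q$ satisfies
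$$\sum_Qc_Q^2|Q|\le4\|D^mu\|_2^2,\qquad \|\Pi D^mu\|_2\le\theta\|D^mu\|_2.$$

*Proof.* Fix $\beta\in C_c^\infty((0,1)^n)$ with $\int\beta^2=2$. Let $\mathcal L$ be the Laplacian, and for large $N$ set
$$\Phi(x)=N^{-m-2}\beta(x)\cos(N\xi\cdot x),\qquad\psi=\mathcal L\Phi.$$
Let $0\le k\le m+4$. The Leibniz rule and the Riemann–Lebesgue lemma give $\|D^k\Phi\|_2=(1+o(1))N^{k-m-2}$ as $N\to\infty$. If $\zeta\perp\xi$ is a unit vector, then $\partial_\zeta$ falls only on $\beta$, so $\|D^k\partial_\zeta\Phi\|_2\le CN^{k-m-2}$.

Put
$$W_j(x)=\sum_{Q\in\mathcal D_j}c_Q2^{-j(m+2)}\Phi(2^j(x-z_Q)),\qquad\gamma_j^2=\sum_{Q\in\mathcal D_j}c_Q^2|Q|.$$
Then $u=\mathcal LW$ with $W=\sum_jW_j$. The terms of $W_j$ have disjoint supports, so
$$\|D^kW_j\|_2=(1+o(1))(2^jN)^{k-m-2}\gamma_j,\qquad \|D^k\partial_\zeta W_j\|_2\le\frac CN(2^jN)^{k-m-1}\gamma_j.$$
Here $o(1)$ is independent of $j$ and of the coefficients.

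For $i<j$, inequality (4) with $s=2$ gives
$$|\langle D^{m+2}W_i,D^{m+2}W_j\rangle|\le(1+o(1))4^{i-j}\gamma_i\gamma_j.$$
By Plancherel's theorem and (5),
$$\|D^mu\|_2^2=\|D^{m+2}W\|_2^2\ge\Big(1-\frac23-o(1)\Big)\sum_j\gamma_j^2.$$
This proves the first inequality for large $N$.

For $i\le j$, inequality (4) with $s=1$ gives
$$|\langle D^{m+1}\partial_\zeta W_i,D^{m+1}\partial_\zeta W_j\rangle|\le CN^{-2}2^{i-j}\gamma_i\gamma_j.$$
Therefore
$$\|D^{m-1}\partial_\zeta u\|_2^2=\|D^{m+1}\partial_\zeta W\|_2^2\le CN^{-2}\sum_j\gamma_j^2.$$
In an orthonormal basis $\xi,\zeta_2,\dots,\zeta_n$, the projection $\Pi$ deletes the entry $\partial_\xi^mu$ of $D^mu$. Hence $|\Pi D^mu|^2\le m\sum_{i\ge2}|D^{m-1}\partial_{\zeta_i}u|^2$. It follows that $\|\Pi D^mu\|_2\le CN^{-1}\|D^mu\|_2$, and we take $N$ large. ∎

## 3. The stopping-time construction

Fix a budget $\lambda$. For $u\in C_c^\infty(\mathbb R^n)$, let $[u]_\lambda$ be the infimum of all $\alpha>0$ such that $u$ is a finite sum $\alpha\sum_Qg_Q$ with $g_Q\in C_c^\infty(\operatorname{int}Q)$ satisfying (3). This quantity may be infinite. It is subadditive and homogeneous.

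**Lemma 7.** Let $P\in\mathcal D$, $A\in\mathbb S$, $0<\varepsilon<1$ and $\delta>0$. There is $u\in C_c^\infty(\operatorname{int}P)$ such that:

- (a) $[u]_\lambda+\|u\|_{C^{m-1}}\le\delta$;
- (b) $\|D^mu\|_\infty\le C|A|/\varepsilon$;
- (c) $\|A1_P-D^mu\|_*\le(1+\delta)|A|_*|P|$;
- (d) $|\{x\in P\cap E_\lambda:|D^mu(x)-A|>\delta\}|\le\varepsilon|P|$.

*Proof.* It suffices to treat $A=\xi^{\otimes m}$ with $|\xi|=1$. Indeed, a general $A$ equals $\sum a_s\xi_s^{\otimes m}$, with at most $d=1+\dim\mathbb S$ terms and $\sum|a_s|=|A|_*$. Take $u_s$ for $\xi_s^{\otimes m}$ with parameters $\varepsilon/d$ and $\delta/(1+|A|_*)$. Then $\sum a_su_s$ has the required properties.

*Parameters.* Let $M=3/\varepsilon$, and let $\tau\in(0,1/4)$ be small in terms of $\delta,m,n$. Choose $\theta>0$ with
$$16\tau^{-2}\theta^2(M+1)^2\le\varepsilon/3,$$
and take $\psi$ from Lemma 6. Then choose $\eta>0$ with $\sqrt n\,\eta\|\psi\|_{C^{m+1}}\le\tau/4$. Put $c_Q=\eta\min(\lambda_Q,1)$, and define
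$$\mathcal C=\{T\in\mathbb S:-M\le\langle T,A\rangle\le1,\ |\Pi T|\le\tau\},$$
$$\mathcal C'=\{T\in\mathbb S:-M+\tau\le\langle T,A\rangle\le1-\tau,\ |\Pi T|\le\tau/2\}.$$

*Construction.* Let $P\in\mathcal D_{j_0}$ and $u_{j_0}=0$. At stage $j_0$ we examine $P$. At stage $j>j_0$ we examine the children of the active cubes of stage $j-1$. An examined cube $Q\in\mathcal D_j$ is *active* if $D^mu_j(Q)\subset\mathcal C'$, and *stopped* otherwise. Set
$$u_{j+1}=u_j+\sum_{Q\in\mathcal D_j\text{ active}}c_Q\psi_Q.$$

Each step changes $D^mu_j$ by at most $\tau/4$, and only on active cubes. By induction, every $D^mu_j$ takes values in $\mathcal C$. In particular $|D^mu_j|\le M+1$. Moreover,
$$\|D^{m+1}u_j\|_\infty\le\eta\|\psi\|_{C^{m+1}}\sum_{0\le i<j}2^i,$$
so $D^mu_j$ oscillates by at most $\tau/4$ on each cube of $\mathcal D_j$. On a stopped cube of $\mathcal D_j$, all later functions coincide with $u_j$, together with their derivatives.

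*Almost every point of $P\cap E_\lambda$ is stopped.* Applying Lemma 6 to $u_j$ and letting $j\to\infty$ gives
$$\sum_{Q\text{ active}}c_Q^2|Q|\le4(M+1)^2|P|.$$
Thus $\sum_{Q\text{ active}}c_Q^21_Q$ is finite a.e. If $x\in P\cap E_\lambda$ lies in no stopped cube, then all dyadic subcubes of $P$ containing $x$ are active, and this sum diverges at $x$. Such points therefore form a null set.

Choose $J$ so that the cubes stopped by stage $J$ cover $P\cap E_\lambda$ up to measure $\varepsilon|P|/3$. Put $u=u_J$ and $v=\langle D^mu,A\rangle=\partial_\xi^mu$.

*Verification.* We have $[u]_\lambda\le\eta\|\psi\|_{C^{m+1}}\le\tau/4$, and
$$\|u\|_{C^{m-1}}\le\eta\|\psi\|_{C^{m+1}}\sum_{j\ge0}2^{-j}\le\tau/2.$$
This gives (a). Part (b) follows from $|D^mu|\le M+1$.

Since $v\le1$ and $\int_Pv=0$, we have $\int_P|1-v|=|P|$. Also $A-D^mu=(1-v)A-\Pi D^mu$. Hence $\|A1_P-D^mu\|_*\le(1+C\tau)|P|$, which gives (c).

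Each cube stopped by stage $J$ contains a point where $D^mu\notin\mathcal C'$. By the oscillation bound, at every point of such a cube one of the following holds:
$$v>1-2\tau,\qquad v<-M+2\tau,\qquad|\Pi D^mu|>\tau/4.$$
In the first case $|D^mu-A|\le3\tau\le\delta$. In the second case $1-v>M$, which happens on a set of measure at most $|P|/M=\varepsilon|P|/3$. By Lemma 6 and Chebyshev's inequality, the third case happens on a set of measure at most
$$16\tau^{-2}\theta^2(M+1)^2|P|\le\varepsilon|P|/3.$$
Together with the choice of $J$, this proves (d). ∎

## 4. Iteration

We treat two settings at once.

- **(L)** The budget $\lambda$ is arbitrary, $\nu$ is Lebesgue measure restricted to $\Omega\cap E_\lambda$, and $\mathcal N(u)=[u]_\lambda$.
- **(R)** $|\mathbb R^n\setminus E_\lambda|=0$, $\nu$ is any Radon measure on $\Omega$, and $\mathcal N(u)=\inf_{y\in\mathbb R^n}[u(\cdot+y)]_\lambda$.

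In Lemmas 8 and 9, $U\subset\Omega$ is open and $K\subset U$ is compact, with $K\subset E_\lambda$ in setting (L). The map $\varphi:K\to\mathbb S$ is continuous and is extended by zero. The parameters satisfy $0<\varepsilon<1$, $\delta>0$ and $1\le r_0<\infty$.

**Lemma 8.** There are $u\in C_c^\infty(U)$ and a compact $K'\subset K$ such that:

- (a) $\nu(K\setminus K')\le\varepsilon\nu(K)$, and $|D^mu-\varphi|\le\delta$ on $K'$;
- (b) $\mathcal N(u)+\|u\|_{C^{m-1}}\le\delta$;
- (c) $\|D^mu\|_\infty\le C\varepsilon^{-1}\sup|\varphi|$, and $\|D^mu\|_r\le C\varepsilon^{1/r-1}\|\varphi\|_r+\delta$ for $1\le r\le r_0$;
- (d) $\|\varphi-D^mu\|_*\le\|\varphi\|_*+\delta$.

*Proof.* Let $\ell=2^{-j}$ be small. Let $\mathcal P$ be the finite family of cubes of $\mathcal D_j$ that meet $K+[0,\ell)^n$. For $P\in\mathcal P$ choose $x_P\in K$ within distance $\sqrt n\ell$ of $P$, and put
$$A_P=\varphi(x_P),\qquad H=\sum_{P\in\mathcal P}A_P1_P.$$
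As $\ell\to0$, the functions $H$ converge to $\varphi$ pointwise and boundedly, with uniformly bounded supports. Thus $\|H-\varphi\|_r\to0$ uniformly for $1\le r\le r_0$.

Apply Lemma 7 to each pair $(P,A_P)$, with parameters $2^{-n}\varepsilon$ and $\delta'$. Here $\delta'\le\min(1,\delta/2)$ is chosen small after $\ell$. Let $w=\sum_Pu_P$ be the sum of the resulting functions, and let
$$\Sigma=\bigcup_{P\in\mathcal P}\{x\in P:|D^mw(x)-A_P|>\delta'\}.$$
We claim that some $y\in[0,\ell)^n$ satisfies
$$\nu(\{x\in K:x+y\in\Sigma\})\le\varepsilon\nu(K). \tag{6}$$

In setting (L), take $y=0$. If $|K|=0$, the claim is trivial. Otherwise $|\bigcup\mathcal P|\le2|K|$ for small $\ell$, and Lemma 7(d) gives (6).

In setting (R), for $x\in K$ the cube $x+[0,\ell)^n$ is covered by at most $2^n$ members of $\mathcal P$. It therefore meets $\Sigma$ in measure at most $\varepsilon\ell^n$. Integrating in $d\nu(x)$ and using Fubini's theorem gives (6) for some $y$.

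Put $u=w(\cdot+y)$ and $K'=\{x\in K:|D^mu(x)-\varphi(x)|\le\delta\}$. For small $\ell$, the support of $u$ lies in $U$. If $x\in K$ and $x+y\in P$, then $|x-x_P|\le3\sqrt n\ell$. So (a) follows from (6) and the uniform continuity of $\varphi$ on $K$. Part (b) holds once $\delta'\,\#\mathcal P\le\delta$.

By Lemma 7(b) and (c), $\|D^mu_P\|_\infty\le C|A_P|/\varepsilon$ and $\|D^mu_P\|_1\le C|A_P||P|$. Hence
$$\int|D^mu_P|^r\le C^r\varepsilon^{1-r}|A_P|^r|P|.$$
Summing over $P$ gives $\|D^mu\|_r\le C\varepsilon^{1/r-1}\|H\|_r$, and (c) follows for small $\ell$.

Finally, Lemma 7(c) gives
$$\|\varphi-D^mu\|_*\le\|\varphi-\varphi(\cdot+y)\|_*+\|\varphi-H\|_*+(1+\delta')\|H\|_*.$$
The right side tends to $\|\varphi\|_*$ as $\ell,\delta'\to0$, uniformly in $y\in[0,\ell)^n$. This proves (d). ∎

Call $g$ a *$\delta$-small sum in $U$* if $g=\sum_ku_k$, where $u_k\in C_c^\infty(U)$ and
$$\sum_k\big(\mathcal N(u_k)+\|u_k\|_{C^{m-1}}\big)\le\delta.$$

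**Lemma 9.** There are a $\delta$-small sum $g$ in $U$ and a compact $K'\subset K$ such that $g\in C_c^m(U)$, $\nu(K\setminus K')\le\varepsilon\nu(K)$, and $D^mg=\varphi$ on $K'$. Moreover, $g$ satisfies (c) and (d) of Lemma 8, and
$$|D^{m-1}g(x)-D^{m-1}g(y)|\le\frac{\delta|x-y|}{\mu(|x-y|)}\qquad(x\ne y). \tag{7}$$

*Proof.* If $\varphi\equiv0$, take $g=0$ and $K'=K$. Otherwise fix an open $V$ with $K\subset V\Subset U$, and let $0<\eta\le\sup|\varphi|$ be small.

Put $K_0=K$ and $\varphi_0=\varphi$. For $k\ge0$, apply Lemma 8 in $V$ to $(K_k,\varphi_k)$, with parameters $2^{-k-1}\varepsilon$ and $4^{-k}\eta$. This gives $u_k$ and $K_{k+1}\subset K_k$. Put $\varphi_{k+1}=(\varphi_k-D^mu_k)|_{K_{k+1}}$. Then $\sup|\varphi_{k+1}|\le4^{-k}\eta$, so
$$\sum_{k\ge1}\|D^mu_k\|_\infty\le C\eta/\varepsilon.$$
Thus $g=\sum_{k\ge0}u_k$ converges in $C^m$, is supported in $\overline V$, and is a $2\eta$-small sum. On $K'=\bigcap_kK_k$ we have $D^mg=\varphi$, and $\nu(K\setminus K')\le\varepsilon\nu(K)$.

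For all $1\le r\le\infty$,
$$\|D^m(g-u_0)\|_r\le C\eta\varepsilon^{-1}\max(1,|V|).$$
So for small $\eta$, (c) and (d) for $g$ follow from the corresponding estimates for $u_0$.

The left side of (7) is at most $\min(L|x-y|,4\eta)$, where $L=C\varepsilon^{-1}\sup|\varphi|$ does not depend on $\eta$. Choose $t_0>0$ with $L\mu(t)\le\delta$ for $t\le t_0$. Then take $\eta$ so small that $4\eta\sup_{t\ge t_0}\mu(t)/t\le\delta$. This gives (7). ∎

**Proposition 10.** In either setting, let $f:\Omega\to\mathbb S$ be Borel and $0<\delta<1$. There is a $\delta$-small sum $g$ in $\Omega$ that satisfies (7) and has $D^mg=f$ $\nu$-a.e. It also satisfies Theorem 1(iv), with $\delta$ in place of $\sigma$.

*Proof.* Choose increasing Borel sets $\Omega_i$, $i\ge1$, of finite $\nu$-measure. Their union is to be $\Omega$ in setting (R), and $\Omega\cap E_\lambda$ in setting (L).

Suppose that functions $g_l\in C_c^m(\Omega)$ and compact sets $K_l$ have been chosen for $l<i$. Put
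$$Z_i=\bigcup_{l<i}K_l,\qquad R_i=f-\sum_{l<i}D^mg_l.$$
By Lusin's continuity theorem, there is a compact $T_i\subset\Omega_i\setminus Z_i$ such that $R_i|_{T_i}$ is continuous and $\nu(\Omega_i\setminus(Z_i\cup T_i))\le2^{-i}$. Choose an open $U_i$ with $T_i\subset U_i\Subset\Omega\setminus Z_i$, and put
$$\delta_i=2^{-i}\delta\min\{1,\operatorname{dist}(U_i,Z_i)^2\}>0.$$
Apply Lemma 9 in $U_i$ to $R_i|_{T_i}$, with $\delta_i$ and with $\varepsilon$ so small that $\varepsilon\nu(T_i)\le2^{-i}$. This defines $g_i$ and $K_i\subset T_i$.

The function $g=\sum_ig_i$ is a $\delta$-small sum and satisfies (7). Since $\nu(\Omega_i\setminus Z_{i+1})\le2^{1-i}$, the sets $K_i$ cover $\nu$-almost all of $\Omega$.

Let $x\in K_i$. The $C^m$ function $\sum_{l\le i}g_l$ has $m$-th derivative $f(x)$ at $x$. For $l>i$ we have $x\in Z_l$, so the choice of $\delta_l$ gives
$$|D^{m-1}g_l(z)|\le2^{-l}|z-x|^2\qquad\text{for all }z\in\mathbb R^n.$$
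Hence $\sum_{l>i}D^{m-1}g_l$ has derivative zero at $x$, and $D^mg(x)=f(x)$.

Now suppose that $f$ is Lebesgue integrable. Write
$$R_{i+1}=R_i1_{\mathbb R^n\setminus T_i}+(R_i1_{T_i}-D^mg_i).$$
Estimate (d) gives $\|R_{i+1}\|_*\le\|R_i\|_*+\delta_i$, so $\|R_i\|_*\le\|f\|_*+\delta$ for all $i$. In the sense of distributions, $-R_i$ converges to the $m$-th derivative of $g$ minus $f\,dx$. By weak compactness and lower semicontinuity, this limit is a measure of total variation at most $\|f\|_*+\delta$. ∎

## 5. Proof of Theorem 2

A $W^{1,1}_{\rm loc}$ function is approximately differentiable a.e., and its approximate and weak derivatives agree [EG, §6.1]. Applying this $m$ times at density points gives the following fact.

**(★)** If $g\in C^{m-1}$ agrees a.e. on a measurable set $Z$ with some $\tilde g\in W^{m,1}_{\rm loc}$, and $D^mg=f$ a.e. on $Z$, then $f$ equals the weak derivative $D^m\tilde g$ a.e. on $Z$.

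**(a) implies (b).** Replacing $\lambda_Q$ by $\min(\lambda_Q,1)$ does not change $E_\lambda$, so assume $\lambda_Q\le1$. Apply Proposition 10 in setting (L), with $\Omega=\mathbb R^n$ and $\delta=1/2$. We obtain a solution
$$g=\sum_k\alpha_k\sum_Qg_{k,Q},\qquad\alpha_k>0,\quad\sum_k\alpha_k\le1,$$
where $g_{k,Q}\in C_c^\infty(\operatorname{int}Q)$ satisfies (3). At each point the sum of the absolute values of the terms is at most $\sum_j2^{-jm}$, so the series can be rearranged. Each series $g_Q=\sum_k\alpha_kg_{k,Q}$ converges in $C^{m+1}$, and its sum satisfies (3). Thus $g$ is subordinate to $\lambda$.

**(b) implies (a).** Suppose $|\Gamma\setminus E_\lambda|>0$. Choose a bounded Borel set $Y\subset\Gamma$ of positive measure on which $\sum_Q\lambda_Q^21_Q$ is bounded. By the density theorem and Egorov's theorem, there are a compact $Z\subset Y$ with $|Z|>0$ and a number $\ell_0>0$ such that
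$$|Q\cap Y|\ge|Q|/2\qquad\text{whenever }\kappa Q\cap Z\ne\emptyset\text{ and }\ell(Q)\le\ell_0.$$
Let $\mathcal G=\{Q\in\mathcal D:\kappa Q\cap Z\neq\emptyset\}$. Only finitely many of these cubes have side larger than $\ell_0$. Since $\sum_Q\lambda_Q^2|Q\cap Y|<\infty$, the numbers $\gamma_j^2=\sum_{Q\in\mathcal G\cap\mathcal D_j}\lambda_Q^2|Q|$ have a finite sum.

Let $g$ be subordinate to $\lambda$, and put $G_j=\sum_{Q\in\mathcal G\cap\mathcal D_j}g_Q$. By bounded overlap of the supports,
$$\|D^kG_j\|_2\le C_\kappa2^{j(k-m)}\gamma_j,\qquad0\le k\le m+1.$$
By (4) with $s=1$ and by (5), the series $\sum_jG_j$ converges in $W^{m,2}$. Its sum equals $g$ a.e. on $Z$, because the omitted terms vanish there.

By (★), every $f$ that can be attained in (b) belongs to $L^2(Z)$. The set $Z$ does not depend on $f$ or $g$. So (b) fails for any Borel $f\notin L^2(Z)$. ∎

## 6. Proofs of the remaining results

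For a budget $\lambda$, write $\Lambda_j=\sum_{Q\in\mathcal D_j}\lambda_Q1_Q$.

**Lemma 11.** Suppose $0\le a_j\le1$ and $\sum_{j\ge0}a_j^{\bar p}=\infty$. There is a budget with $E_\lambda=\mathbb R^n$ and $\|\Lambda_j\|_p\le a_j$ for all $j$.

*Proof.* It suffices to construct such a budget on $[0,1)^n$. We then enumerate $\mathcal D_0=\{P_1,P_2,\dots\}$ and place on $P_i$ a translated copy multiplied by $2^{-i}$.

If $p\ge2$, take $\Lambda_j=a_j$ on $[0,1)^n$.

If $p<2$, put $t_j=2^{-j}\lfloor2^ja_j^p\rfloor$ and $s_j=\sum_{i<j}t_i$. Let $I_j\subset[0,1)$ be the image of $[s_j,s_{j+1})$ modulo $1$. It is a union of dyadic intervals of length $2^{-j}$. Take $\Lambda_j=1_{I_j\times[0,1)^{n-1}}$, so that $\|\Lambda_j\|_p=t_j^{1/p}\le a_j$. Since $t_j\ge a_j^p-2^{-j}$, we have $s_j\to\infty$. Hence each point of $[0,1)$ lies in infinitely many $I_j$. ∎

**Lemma 12.** If (2) holds, there are $a_j\in[0,1]$ with $\sum_ja_j^{\bar p}=\infty$ and
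$$\sum_{j\ge0}2^{-|j-k|}a_j\le C2^k\omega(2^{-k})\qquad(k\ge0). \tag{8}$$

*Proof.* Put $b_j=\min\{1,2^j\omega(2^{-j})\}$. The monotonicity assumptions on $\omega$ give $b_j\le2^{|j-k|}b_k$, and together with (2) they give $\sum b_j^{\bar p}=\infty$. Call $j$ a *peak* if $b_i\le2^{|i-j|/2}b_j$ for all $i$. Let $a_j=b_j$ at peaks, and $a_j=0$ elsewhere.

Given $k$, choose $j$ maximizing $2^{-|j-k|/2}b_j$. By the triangle inequality $j$ is a peak, and $b_k\le2^{-|j-k|/2}a_j$. Therefore
$$\sum_kb_k^{\bar p}\le\sum_ja_j^{\bar p}\sum_k2^{-\bar p|j-k|/2}\le C\sum_ja_j^{\bar p},$$
and the last series diverges.

To prove (8), consider the peaks on one side of $k$, that is, with $j\ge k$ or with $j\le k$. If there are any, let $i$ be the one nearest to $k$. For every $j$ among them,
$$2^{-|j-k|}b_j\le2^{-|j-i|/2}\,2^{-|i-k|}b_i\le2^{-|j-i|/2}b_k.$$
Summing over $j$ and over the two sides gives (8). ∎

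### Proof of Theorem 1(A)

Take $a_j$ from Lemma 12 and $\lambda$ from Lemma 11, and work in setting (R). We claim that
$$\|\Delta_h^2D^{m-1}u\|_p\le C\,\mathcal N(u)\,\omega(|h|)\qquad(u\in C_c^\infty,\ h\ne0). \tag{9}$$
By translation invariance and homogeneity, it suffices to bound the left side by $C\omega(|h|)$ when $u=\sum g_Q$ is a finite sum with $g_Q\in C_c^\infty(\operatorname{int}Q)$ satisfying (3).

Let $G_j=D^{m-1}\sum_{Q\in\mathcal D_j}g_Q$. Then $|G_j|\le2^{-j}\Lambda_j$ and $|D^2G_j|\le2^j\Lambda_j$. Consequently
$$\|\Delta_h^2G_j\|_p\le a_j\min\{4\cdot2^{-j},\,2^j|h|^2\}.$$
If $2^{-k-1}<|h|\le2^{-k}$ with $k\ge0$, then (8) yields
$$\sum_j\|\Delta_h^2G_j\|_p\le4\cdot2^{-k}\sum_j2^{-|j-k|}a_j\le C\omega(2^{-k})\le4C\omega(|h|).$$
If $|h|>1$, the sum is at most $4\sum_j2^{-j}a_j\le C\omega(1)\le C\omega(|h|)$. This proves (9).

By (9) and Minkowski's inequality, every $\delta$-small sum satisfies (iii) when $\delta$ is small. Proposition 10, with such a $\delta<\min(1,\sigma)$, now gives (i)–(iv). ∎

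### Proof of Theorem 4

Use the same budget in setting (R), with $\nu$ equal to Lebesgue measure. Choose a compact $T\subset\Omega$ such that $|\Omega\setminus T|\le\varepsilon|\Omega|/2$ and $\varphi=f|_T$ is continuous. Replacing $T$ by the support of $1_T\,dx$, we may assume that $\sup|\varphi|=\|\varphi\|_\infty$. If $\varphi\equiv0$, take $g=0$ and $K=T$.

Otherwise, since $\|\varphi\|_r\to\|\varphi\|_\infty>0$ as $r\to\infty$, there is $r_0\geq 1$ such that
$$|\Omega|^{1/r}\|\varphi\|_\infty\le2\varepsilon^{1/r}\|\varphi\|_r\qquad(r\ge r_0).$$
Apply Lemma 9 to $(T,\varphi)$ with $\varepsilon/2$. Take $\delta\le\min_{1\le r\le r_0}\|\varphi\|_r$, and also small enough to give (ii) and (iii). Let $K$ be the resulting compact set.

For $r\le r_0$, the required estimate follows from (c). For $r\ge r_0$,
$$\|D^mg\|_r\le C\varepsilon^{-1}|\Omega|^{1/r}\|\varphi\|_\infty\le C\varepsilon^{1/r-1}\|f\|_r.$$

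For optimality, take $f=\xi^{\otimes m}$ with $|\xi|=1$. Since $\int D^mg=0$, any solution satisfies
$$(1-\varepsilon)|\Omega|\le\int_{\Omega\setminus K}|D^mg|\le(\varepsilon|\Omega|)^{1-1/r}\|D^mg\|_r.$$
Thus $\|D^mg\|_r\ge(1-\varepsilon)\varepsilon^{1/r-1}\|f\|_r$. ∎

### Facts on function spaces

We use three standard facts. In them $1\le p,q\le\infty$, with $p<\infty$ for the $F$-spaces.

**(F1)** [T1, §§2.3, 2.5.12] The spaces $B^s_{p,q}$ and $F^s_{p,q}$ are Banach spaces and increase with $q$. For fixed $p$, each of them embeds in every $B$- or $F$-space of strictly smaller smoothness. Differentiation lowers $s$ by one. For $q<\infty$, a function $G\in L^p$ belongs to $B^1_{p,q}$ if and only if
$$\int_0^1\Big(t^{-1}\sup_{|h|\le t}\|\Delta_h^2G\|_p\Big)^q\,\frac{dt}t<\infty.$$

**(F2)** [ST, Theorem 3.3.2] $B^0_{p,\bar p}\subset L^1_{\rm loc}$ and $F^0_{p,2}\subset L^1_{\rm loc}$.

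**(F3)** (Atomic estimate, [T2, Theorem 13.8].) If $u=\sum g_Q$ is a finite sum with $g_Q\in C_c^\infty(\operatorname{int}Q)$ satisfying (3), then
$$\|u\|_{B^m_{p,q}}\le C_{p,q}\big\|(\|\Lambda_j\|_p)_j\big\|_{\ell^q},\qquad\|u\|_{F^m_{p,q}}\le C_{p,q}\big\|\,\|(\Lambda_j)_j\|_{\ell^q}\big\|_p.$$
No moment conditions are needed, because $m>0$ and $p,q\ge1$.

### Proof of Theorem 1(B) and Corollary 5

Suppose that (2) fails and that $g\in C^{m-1}(\mathbb R^n)$ satisfies (iii). Put $G=D^{m-1}g$. Let $\chi$ be an even nonnegative mollifier supported in the unit ball. Then
$$G_0:=G-G*\chi=-\frac12\int\Delta_h^2G\;\chi(h)\,dh$$
belongs to $L^p$, and $\|\Delta_h^2G_0\|_p\le2\omega(|h|)$. By (F1), $G_0\in B^1_{p,\bar p}$. By (F2), $G_0\in W^{1,1}_{\rm loc}$. Since $G*\chi$ is smooth, $g\in W^{m,1}_{\rm loc}$.

By (★), condition (i) now forces $f$ to be the weak $m$-th derivative of $g$ in $\Omega$. This is impossible if $f\notin L^1_{\rm loc}(\Omega)$. For $n\ge2$ it is also impossible for $f(x)=x_2e_1^{\otimes m}$, because the distributional equations $\partial_1^mg=x_2$ and $\partial_1^{m-1}\partial_2g=0$ are incompatible. This proves (B).

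For Corollary 5, take $m=1$, $n=2$, $p=\infty$ and $f=(2y,-2x)$. If the integral diverges, apply Theorem 1(A). If it converges, the argument above would make $f$ a distributional gradient. This is impossible, since its curl is $-4$. ∎

### Proof of Theorem 3

In all the excluded cases, (F1) and (F2) show that the space is contained in $W^{m,1}_{\rm loc}$. By (★), it does not have the Lusin property.

For the positive assertions, (F1) reduces the problem to $s=m$.

- For $X=B^m_{p,q}$ with $q>\bar p$, take the budget of Lemma 11 with $a_j=(j+1)^{-1/\bar p}$.
- For $X=F^m_{p,q}$ with $q>2$, take $\Lambda_j=(j+1)^{-1/2}\sum_i2^{-i}1_{P_i}$, where $\mathcal D_0=\{P_1,P_2,\dots\}$.

In both cases $E_\lambda=\mathbb R^n$, and (F3) gives $\|u\|_X\le C_{p,q}[u]_\lambda$. Apply Proposition 10 in setting (L), with $\Omega=\mathbb R^n$. The series defining $g$ converges absolutely in $X$ and in $C^{m-1}$. So $g\in X\cap C^{m-1}$, and $D^mg=f$ a.e. ∎
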